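# A bound for the quasi-exponent of a Hopf algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a finite-dimensional complex Hopf algebra, not necessarily semisimple. We show that the quasi-exponent of $H$ divides $16(\dim H)^4$. It divides $4(\dim H)^2$ if the double of $H$ is ribbon. These bounds follow from a bound on the twists of a factorizable ribbon Hopf algebra, which is sharp in odd dimension. The proof uses congruences for periodic curves on a torus.

## 1 Introduction

All Hopf algebras are finite-dimensional over $\mathbb C$, unless we reduce them modulo a prime. If $n$ is a positive integer and $p$ a prime, then $n_p$ denotes the $p$-part of $n$, and $n_{p'}=n/n_p$.

Let $u$ be the Drinfeld element of the double $D(H)$. The quasi-exponent $\operatorname{qexp}(H)$ is the least $n\geq1$ for which $u^n$ is unipotent. Etingof and Gelaki introduced it and proved that it is finite [9]. If $H$ is semisimple, it is the exponent of $H$, and for a group algebra it is the exponent of the group.

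Kashina [11] conjectured that the exponent of a semisimple Hopf algebra divides its dimension. Etingof and Gelaki [8] proved that it divides the cube of the dimension, and Li [13] has treated the conjecture for group-theoretical Hopf algebras. The proof in [8] uses the fact that the dimensions of the simple $D(H)$-modules divide $\dim H$. This fails without semisimplicity, already for Taft algebras. To our knowledge, it has been open whether $\operatorname{qexp}(H)$ always divides a fixed power of $\dim H$, even up to a constant factor.

**Theorem 1** *For every $H$, $\operatorname{qexp}(H)$ divides $16(\dim H)^4$. If $D(H)$ is ribbon, then $\operatorname{qexp}(H)$ divides $4(\dim H)^2$, and the factor $4$ may be omitted when $\dim H$ is odd.*

We do not decide whether $\operatorname{qexp}(H)$ divides $\dim H$ itself.

Now let $K$ be a factorizable ribbon Hopf algebra of dimension $d$. Let $\theta$ be the central element which gives the twist. It acts on a simple module $X$ by a root of unity $\theta_X$ [7]. Let $N$ be the least common multiple of the orders of the $\theta_X$.

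**Theorem 2** *If $d$ is odd, then $N$ divides $d$. If $d$ is even, then $N$ divides $4d$.*

The first statement is sharp. For odd $d$, a nondegenerate quadratic form on $\mathbb Z/d$ gives an example with $N=d$.

For a prime $p$ and a root of unity $\lambda$ of $p$-power order, let $K_{p,\lambda}$ be the sum of the blocks of $K$ on which the eigenvalue of $\theta$ has $p$-part $\lambda$. The following result replaces the divisibility used in [8].

**Theorem 3** *The dimension of $K_{p,\lambda}$ is divisible by $d_{p'}$.*

For example, take $K=D(S_3)$, so that $d=36$. The nonzero dimensions are $28,4,4$ for $p=3$, and $27,9$ for $p=2$. For the double of a group, Theorem 3 follows from Frobenius's theorem on the number of solutions of $g^n=1$.

In section 2, we show that idempotent traces are combinations of characters. In section 3, we prove a congruence for curves on a torus. In section 4, we apply it at large primes. This yields versions of the Galois symmetry and congruence properties which are known in the semisimple case [2, 16, 19]. In section 5, we apply it at the remaining primes and prove Theorem 3. In section 6, we prove Theorems 2 and 1.

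## 2 Traces and characters

Theorems 2 and 3 concern only the characteristic polynomial of $\theta$ on $K$. Its coefficients are algebraic, so it is unchanged when we specialize the structure constants of $K$ to algebraic numbers. Factorizability is an open condition. Thus we may assume that $K$ is defined over a number field $E$. We take $E$ to be Galois over $\mathbb Q$, to split $K$, and to contain the $N$th roots of unity. From now on $K$ is regarded as an algebra over $E$.

Let $\mathcal T$ be the space of linear forms $x$ on $K$ with $x(ab)=x(ba)$. It is an algebra under convolution, and it is commutative because $K$ is quasitriangular. We write $m(x)$ for multiplication by $x$.

Let $V\subset\mathcal T$ be the subalgebra with basis the characters $\chi_X$ of the simple modules. It consists of the traces which vanish on the radical of $K$. Its structure constants are integers. Integrality and congruences in $V$ will always refer to this basis.

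Let $e\in V$ be the regular character divided by $d$. The tensor product of any module with $K$ is free, so
$$ey=y(1)e\qquad(y\in V).\tag{2.1}$$
In particular, $e$ is an idempotent with rational coefficients.

**Lemma 1** *Every idempotent of $\mathcal T$ lies in $V$.*

**Proof** Take a prime of $E$ of residue characteristic $r>d$ at which the structure constants are integral. Let $\bar K$ be the reduction, over an algebraic closure of the residue field. For a trace $c$ on $\bar K$, put
$$c^\flat(a)=c(a^r)^{1/r}.$$
This operation is familiar from the work of Brauer and Külshammer. The $r$th power map is additive modulo commutators, so $c^\flat$ is again a trace. The same fact in $\bar K\otimes\bar K$ gives $(cc')^\flat=c^\flat c'^\flat$. Thus $\flat$ is a ring endomorphism of the commutative algebra of traces.

Let $\chi\in\bar K$ be the regular character of the Hopf algebra $\bar K^*$. It satisfies $\chi^2=d\chi$. If $c$ is a nonzero idempotent, then
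$$c(\chi^r)=d^{r-1}\dim(c\bar K^*)\neq0,$$
since $r>d$. So $\flat$ sends the primitive idempotents to nonzero orthogonal idempotents, and must therefore permute them. Every idempotent trace thus has the form $c^\flat$, and so vanishes on nilpotent elements.

Now let $x\in\mathcal T$ be idempotent, and let $a$ lie in the radical of $K$. We have shown that $x(a)$ vanishes modulo almost every prime. Hence $x(a)=0$. ∎

The Drinfeld map gives an algebra isomorphism $\Phi$ from $\mathcal T$ to the center of $K$ [6]. Here we use the pivotal element to identify traces with quantum traces. Define operators on $\mathcal T$ by
$$(\varphi(y)x)(a)=x(\Phi(y)a),\qquad (Tx)(a)=x(\theta a).$$
They preserve $V$, and are diagonal in the basis $\chi_X$.

Put $t=\Phi^{-1}(\theta^{-1})$, and let $t=t_st_u$ be its multiplicative Jordan decomposition. Then $t_s^N=1$. Since $t_s$ is a combination of idempotents, it lies in $V$. We set
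$$\Theta=m(t),\qquad\Theta_s=m(t_s),\qquad\Theta_u=m(t_u),$$
$$\alpha=T|_V,\qquad\beta=\Theta_s|_V.$$
Thus $\alpha^N=\beta^N=1$ and $\varphi(t_s)|_V=\alpha^{-1}$.

## 3 Curves on a torus

We recall the genus one part of the TQFT of $K$ [3]. The space of covectors of the torus is $\mathcal T$. Suppose a solid torus contains the closure of an endomorphism $f$ of a module $M$. It then gives the trace
$$a\longmapsto\operatorname{Tr}(af|_M).$$
The module $M$ need not be projective, since the torus is an incoming boundary. By [4], mapping cylinders give the projective representation $\rho$ of $SL_2(\mathbb Z)$ constructed by Lyubashenko and Majid [14].

A primitive vector $v=(n,l)$ denotes the curve on the torus which runs $n$ times along the longitude and $l$ times along the meridian. We give it the surface framing. Place this curve in the torus times an interval, and color it by $X$. This defines an operator $C_v(\chi_X)$ on $\mathcal T$. Extend $C_v$ linearly to $V$. Functoriality gives
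$$\rho(\gamma)C_v(y)\rho(\gamma)^{-1}=C_{\gamma v}(y).\tag{3.1}$$

Put
$$A(n,l)=(n,l+n),\qquad B(n,l)=(n+l,l),\qquad J(n,l)=(-l,n).$$
Up to a scalar, $\rho(A)=T$. The Fourier transform $\rho(J)$ conjugates $m(y)$ to $\varphi(y)$ for every $y\in\mathcal T$. This fixes our choice between the two Drinfeld maps, which differ by the antipode. We have
$$C_{(1,0)}(y)=m(y),\qquad C_{(0,1)}(y)=\varphi(y).$$
Since $B=J^{-1}A^{-1}J$, the operator $\rho(B)$ is a scalar multiple of $\Theta$. Hence
$$C_{(n+jl,l)}(y)=\Theta^jC_{(n,l)}(y)\Theta^{-j},\qquad C_{(n,1)}(y)=\Theta^n\varphi(y)\Theta^{-n}.\tag{3.2}$$
As $A$ and $B$ generate $SL_2(\mathbb Z)$, all the $C_v(y)$ are defined over $E$.

Let $n\geq1$, and color the core of the solid torus by $Y$. The core and the $(n,l)$ curve form the closure of $\delta^l$. Here $\delta$ is the framed braid which rotates $n$ strands about the core through $1/n$ of a turn. Therefore
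$$\big(C_{(n,l)}(\chi_X)\chi_Y\big)(a)=\operatorname{Tr}\big(a\delta^l|_{Y\otimes X^{\otimes n}}\big),\qquad \delta^n=\theta_{Y\otimes X^{\otimes n}}(\theta_Y^{-1}\otimes1).\tag{3.3}$$

The next lemma is a periodicity congruence of the kind proved by Murasugi for links [15] and by Gilmer for three-manifolds [10].

**Lemma 2** *Let $\mathfrak q$ be a prime of $E$ over $q$. Let $n$ be a power of $q$, let $l$ be prime to $q$, and choose $n^*$ with $nn^*\equiv1\pmod{N_{q'}}$. Suppose $y=\sum c_X\chi_X$ is $\mathfrak q$-integral. Then $C_{(n,l)}(y)$ preserves $V$, its matrix on $V$ is $\mathfrak q$-integral, and on $V$*
$$C_{(n,l)}(y)\equiv\alpha^{ln^*}\,m\Big(\sum c_X\chi_X^n\Big)\,\alpha^{-ln^*}\pmod{\mathfrak q}.$$

**Proof** By linearity, take $y=\chi_X$. Let $Y$ be simple. Decompose $Y\otimes X^{\otimes n}$ into the generalized eigenspaces $M_\mu$ of $\delta$. These are submodules, and (3.3) gives
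$$C_{(n,l)}(\chi_X)\chi_Y=\sum_\mu\mu^l\chi_{M_\mu}.$$
If $Z$ is a composition factor of $M_\mu$, then $\mu^n=\theta_Z/\theta_Y$. In particular, $\mu$ is a root of unity. The $n$th power map is injective in a field of characteristic $q$. So, modulo a prime above $\mathfrak q$,
$$\mu\equiv(\theta_Z/\theta_Y)^{n^*}.$$
The result follows, because $\sum_\mu\chi_{M_\mu}=\chi_X^n\chi_Y$. ∎

## 4 Large primes

The operator $\Theta$ need not preserve $V$, or have finite order. However, $\Theta_u^r\equiv1$ modulo every sufficiently large prime $r$. This lets us obtain relations between $\alpha$ and $\beta$.

Let $U$ be the set of $(n,l)\in(\mathbb Z/N)^2$ with $n$ invertible. Fractions in the exponents of $\alpha$ are computed in $\mathbb Z/N$. For $v=(n,l)\in U$ and $y\in V$, define an operator on $V$ by
$$c_v(y)=\alpha^{(l-1)/n}\,\beta^n\varphi(y)\beta^{-n}\,\alpha^{-(l-1)/n}.$$

Fix $y$ and an integer $l>0$. For every sufficiently large prime $r$, and every prime $\mathfrak r$ over it, we have
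$$C_{(r,l)}(y)|_V\equiv c_{(r,l)}(y)\pmod{\mathfrak r}.\tag{4.1}$$
For $l=1$, this follows from (3.2) and $\Theta_u^r\equiv1$. Lemma 2 then gives it for general $l$.

**Lemma 3** *Let $v\in U$ and $j\in\mathbb Z$. Then*
$$\alpha^jc_v(y)\alpha^{-j}=c_{A^jv}(y).$$
*If also $B^jv\in U$, then*
$$\beta^jc_v(y)\beta^{-j}=c_{B^jv}(y).$$

**Proof** The first formula is immediate from the definition. For the second, represent $v$ by coprime positive integers $n,l$. Since $\Theta_u$ is unipotent,
$$P(s)=\Theta_u^sC_{(n,l)}(y)\Theta_u^{-s}$$
is a polynomial in $s$.

The integer $n+jl$ is prime to $Nl$. By Dirichlet's theorem, there are infinitely many primes $r=n+j'l$ with $j'\equiv j\pmod N$. For these, $j'\equiv-n/l\pmod r$. So, for large $r$, (3.2) gives
$$C_{(r,l)}(y)=\Theta_s^jP(j')\Theta_s^{-j}\equiv\Theta_s^jP(-n/l)\Theta_s^{-j}\pmod{\mathfrak r}.$$
Compare this with (4.1). Two fixed matrices which are congruent modulo infinitely many primes are equal. Thus
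$$c_{B^jv}(y)=\Theta_s^jP(-n/l)\Theta_s^{-j}\big|_V.$$
The case $j=0$ says that $c_v(y)=P(-n/l)|_V$. As $\Theta_s$ preserves $V$, the formula follows. ∎

**Lemma 4** *If $y$ is a linear combination of idempotents, then on $V$*
$$\beta\varphi(y)\beta^{-1}=\alpha\,m(y)\,\alpha^{-1}.\tag{4.2}$$
*If $n$ is prime to $N$, then on $V$*
$$\beta^n\varphi(e)\beta^{-n}=\alpha^{1/n}m(e)\,\alpha^{-1/n}.\tag{4.3}$$

**Proof** Let $y=\sum c_X\chi_X$ be idempotent. Take a large prime $r$ which splits completely in $E$. Then $r\equiv1\pmod N$, and the $c_X$ reduce to elements of $\mathbb F_r$. Hence
$$\sum c_X\chi_X^r\equiv y^r=y.$$
By Lemma 2 and (4.1), equation (4.2) holds modulo infinitely many primes. So it holds exactly.

The coefficients of $e$ are rational. For $y=e$, the same argument therefore applies to every large prime $r\equiv n\pmod N$. This gives (4.3). ∎

Put $a=\alpha^{-1}$. Taking $y=t_s$ in (4.2), we obtain the braid relation
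$$a\beta a=\beta a\beta.\tag{4.4}$$

For a prime $p$, choose an integer $\epsilon_p$ which is $1$ modulo $N_p$ and $0$ modulo $N_{p'}$. Put $\alpha_p=\alpha^{\epsilon_p}$ and $\beta_p=\beta^{\epsilon_p}$.

**Proposition 1** *If $p\neq q$, then $\alpha_q$ commutes with $\beta_p$.*

**Proof** Conjugation by $a\beta a$ exchanges $a$ and $\beta$. So the statement is symmetric in $p$ and $q$, and we may assume that $p$ is odd. Put
$$\kappa=\alpha_q^{-1}\beta_p^{-1}\alpha_q\beta_p.$$
The matrices $A^{\epsilon_q}$ and $B^{\epsilon_p}$ commute modulo $N$, and $A$ preserves $U$. Four applications of Lemma 3 show that $\kappa$ commutes with $c_v(y)$ whenever both $v$ and $B^{\epsilon_p}v$ lie in $U$.

This condition holds for $v=(1,0)$. It also holds for $v=(1,1)$, since $p$ is odd. By (4.2),
$$c_{(1,0)}(t_s)=\beta,\qquad c_{(1,1)}(t_s)=\beta\alpha^{-1}\beta^{-1}.$$
Thus $\kappa$ commutes with $\alpha$ and $\beta$. A central commutator of elements of coprime orders is trivial. ∎

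## 5 Integral idempotents

Fix a prime $p$. Let $x\in V$ be the idempotent for which $\Phi(x)$ is the identity of $K_{p,\lambda}$. It is a polynomial in $t_s^{\epsilon_p}$, and $\varphi(x)|_V$ is a polynomial in $\alpha_p$.

The following proof is modeled on a standard fact about torsion-free rings with a lift of Frobenius at $q$. An idempotent fixed by the lift cannot have $q$ in its denominator.

**Proposition 2** *The idempotent $x$ is integral at every prime $\mathfrak q$ of $E$ not lying over $p$.*

**Proof** Suppose not, and let $q$ be the residue characteristic. Choose $c\in E$ of positive $\mathfrak q$-valuation so that
$$y=cx=\sum c_X\chi_X$$
is $\mathfrak q$-integral and nonzero modulo $\mathfrak q$. Then $y^2=cy\equiv0$.

Let $n>1$ be a power of $q$. Modulo $\mathfrak q$, we have $\sum c_X^n\chi_X^n\equiv y^n\equiv0$. The $\chi_X^n$ have integer coefficients. Taking $n$th roots of the coefficients in the residue field gives
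$$\sum c_X\chi_X^n\equiv0.$$
By Lemma 2 and (3.2), the vector $\Theta^n\varphi(y)\Theta^{-n}1$ lies in $V$ and satisfies
$$\Theta^n\varphi(y)\Theta^{-n}1\equiv0\pmod{\mathfrak q}.\tag{5.1}$$

Let $n$ tend to infinity through powers of $q$ which are $1$ modulo $N_{q'}$. Then $\Theta_u^n$ tends to the identity $\mathfrak q$-adically. Also $\beta^n$ is eventually equal to $\beta\beta_q^{-1}$. Passing to the limit in (5.1), we get
$$\beta\beta_q^{-1}\varphi(y)\beta_q\beta^{-1}1\equiv0\pmod{\mathfrak q}.$$
By Proposition 1, $\beta_q$ commutes with $\varphi(y)$ on $V$. So (4.2) identifies the left side with
$$\alpha\,m(y)\,\alpha^{-1}1=\alpha y.$$
But $\alpha$ is diagonal, with roots of unity as entries. Hence $y\equiv0$, a contradiction. ∎

By (2.1), $m(e)$ has rank one on $V$. By (4.2), so does $\varphi(e)$. Since $\varphi(e)$ is diagonal, it is the coordinate projection onto a single simple character $\chi_S$. Compare the Steinberg-like character of Cohen and Westreich [1].

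**Lemma 5** *Let $y$ be an idempotent which is a polynomial in $t_s$. Then the coefficient of $\chi_S$ in $y\chi_S$ is $\dim(\Phi(y)K)/d$.*

**Proof** All traces of operators are taken on $V$. By (2.1),
$$\frac{\dim(\Phi(y)K)}d=(\varphi(y)e)(1)=\operatorname{Tr}\big(m(e)\varphi(y)\big).$$
By (4.2), $m(e)=\alpha^{-1}\beta\varphi(e)\beta^{-1}\alpha$. As $\alpha$ commutes with $\varphi(y)$, the trace equals
$$\operatorname{Tr}\big(\varphi(e)\,\beta^{-1}\varphi(y)\beta\big).$$
Relation (4.4) gives $\beta^{-1}a\beta=a\beta a^{-1}$. Since $y$ is a polynomial in $t_s$, it follows that $\beta^{-1}\varphi(y)\beta=a\,m(y)\,a^{-1}$. Finally, $a$ commutes with $\varphi(e)$. So the trace is $\operatorname{Tr}(\varphi(e)m(y))$, which is the stated coefficient. ∎

**Proof of Theorem 3** By Proposition 2 and Lemma 5, the rational number $\dim(K_{p,\lambda})/d$ is integral at every prime other than $p$. ∎

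## 6 Orders of twists

Let $\Lambda=\{\theta_X^{-1}\}$ be the set of eigenvalues of $t_s$. It contains $1$. The next lemma is the form of Galois symmetry that we need. See [5] for the semisimple case.

**Lemma 6** *For each $n$ prime to $N$, there is an $N$th root of unity $z$ such that $\lambda\mapsto z\lambda^{n^2}$ maps $\Lambda$ into itself.*

**Proof** Comparing the images of the two sides of (4.3), we see that $t_s^n\chi_S$ is a nonzero multiple of $\alpha^{1/n}e$. In particular, $t_s\chi_S$ is a nonzero multiple of $\alpha e$.

Choose $\sigma\in\operatorname{Gal}(E/\mathbb Q)$ whose inverse raises $N$th roots of unity to the $n$th power. Acting on coefficients, $\sigma$ is a ring automorphism of $V$. It fixes $\chi_S$ and sends $\alpha e$ to $\alpha^{1/n}e$. Therefore
$$\sigma(t_s)\chi_S=c\,t_s^n\chi_S$$
for some $c\in E^\times$.

Let $y$ be the spectral idempotent of $t_s$ for $\lambda\in\Lambda$. By Lemma 5, $y\chi_S\neq0$. Multiplying the last equation by $y$, we see that $c\lambda^n$ is an eigenvalue of $\sigma(t_s)$. So $c\lambda^n\in\sigma(\Lambda)$, and hence $c^n\lambda^{n^2}\in\Lambda$. Put $z=c^n$. The case $\lambda=1$ shows that $z^N=1$. ∎

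### 6.1 Proof of Theorem 2

Let $p$ divide $N$, and write $N_p=p^k$ and $d_p=p^h$. Let $\Lambda_p$ be the set of $p$-parts of the elements of $\Lambda$. Each element of $\Lambda_p$ corresponds to a nonzero summand in Theorem 3. These summands have total dimension $d$, so
$$|\Lambda_p|\leq p^h.\tag{6.1}$$

Identify the $p^k$th roots of unity with $\mathbb Z/p^k$. Then $\Lambda_p$ contains $0$ and a unit $w$. In particular $h\geq1$.

Put $s=1$ if $p$ is odd, and $s=3$ if $p=2$. We claim that
$$k\leq h+s-1.$$
This is clear if $k\leq s$, so assume $k>s$.

Put $b=(1+p)^2$. Then $b-1$ has $p$-adic valuation $s$. By Lemma 6, $\Lambda_p$ is stable under a map $f(i)=bi+c$, for some $c\in\mathbb Z/p^k$.

The numbers $f(0)-0$ and $f(w)-w$ differ by $(b-1)w$. So $f(i)-i$ has valuation at most $s$ for some $i\in\{0,w\}$. We have
$$f^j(i)-i=(1+b+\dots+b^{j-1})\,(f(i)-i).$$
The sum $1+b+\dots+b^{j-1}$ has the same $p$-adic valuation as $j$. Hence these sums run through all residues modulo $p^k$. It follows that $\Lambda_p$ contains the coset $i+p^s(\mathbb Z/p^k)$.

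This coset cannot contain both $0$ and $w$. Thus $|\Lambda_p|>p^{k-s}$, and (6.1) proves the claim.

So $N_p$ divides $d_p$ for odd $p$, and $N_2$ divides $4d_2$. Since $p\mid N$ forces $h\geq1$, the number $N$ is odd when $d$ is odd. ∎

### 6.2 Proof of Theorem 1

The Drinfeld element of $K$ is the product of the central element $\theta^{\pm1}$ and a grouplike element. By the Nichols–Zoeller theorem [17], the order of this grouplike element divides $d$. So Theorem 2 shows that the $4d$th power of the Drinfeld element is unipotent. If $d$ is odd, the $d$th power is already unipotent. Doubles are factorizable, so this proves the statements in which $D(H)$ is ribbon.

For general $H$, let $L$ be the ribbon extension of $D(H)$ constructed by Reshetikhin and Turaev [18]. It is obtained by adjoining a central element $v$ with $v^2=u\,\mathrm S(u)$ and counit $1$, where $\mathrm S$ is the antipode. It has dimension $2(\dim H)^2$, and the same $R$-matrix and Drinfeld element as $D(H)$.

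The double $D(H)$ has a nonzero two-sided integral $I$. Then $I(1+v)$ is a two-sided integral of $L$. So $L$ is unimodular. In a unimodular ribbon Hopf algebra, the pivotal element is a square root of the distinguished grouplike element. By the criterion of Kauffman and Radford [12], $D(L)$ is therefore ribbon.

Take $K=D(L)$, so that $d=4(\dim H)^4$. The $R$-matrix of $L$ gives a surjection $D(L)\to L$ of quasitriangular Hopf algebras. It sends the Drinfeld element of $D(L)$ to $u$. Hence $u^{16(\dim H)^4}$ is unipotent. ∎

## References

[1] M Cohen, S Westreich, *Characters and a Verlinde-type formula for symmetric Hopf algebras*, J. Algebra 320 (2008)

[2] A Coste, T Gannon, *Remarks on Galois symmetry in rational conformal field theories*, Phys. Lett. B 323 (1994)

[3] M De Renzi, A Gainutdinov, N Geer, B Patureau-Mirand, I Runkel, *3-dimensional TQFTs from non-semisimple modular categories*, Selecta Math. 28 (2022)

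[4] M De Renzi, A Gainutdinov, N Geer, B Patureau-Mirand, I Runkel, *Mapping class group representations from non-semisimple TQFTs*, Commun. Contemp. Math. 25 (2023)

[5] C Dong, X Lin, S-H Ng, *Congruence property in conformal field theory*, Algebra Number Theory 9 (2015)

[6] V Drinfeld, *On almost cocommutative Hopf algebras*, Leningrad Math. J. 1 (1990)

[7] P Etingof, *On Vafa's theorem for tensor categories*, Math. Res. Lett. 9 (2002)

[8] P Etingof, S Gelaki, *On the exponent of finite-dimensional Hopf algebras*, Math. Res. Lett. 6 (1999)

[9] P Etingof, S Gelaki, *On the quasi-exponent of finite-dimensional Hopf algebras*, Math. Res. Lett. 9 (2002)

[10] P Gilmer, *Quantum invariants of periodic three-manifolds*, Geom. Topol. Monogr. 2 (1999)

[11] Y Kashina, *On the order of the antipode of Hopf algebras in ${}^H_H\mathcal{YD}$*, Comm. Algebra 27 (1999)

[12] L Kauffman, D Radford, *A necessary and sufficient condition for a finite-dimensional Drinfel'd double to be a ribbon Hopf algebra*, J. Algebra 159 (1993)

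[13] N Li, *Exponents of factorized groups and Kashina's conjecture for group-theoretical Hopf algebras*, arXiv:2608.14972

[14] V Lyubashenko, S Majid, *Braided groups and quantum Fourier transform*, J. Algebra 166 (1994)

[15] K Murasugi, *Jones polynomials of periodic links*, Pacific J. Math. 131 (1988)

[16] S-H Ng, P Schauenburg, *Congruence subgroups and generalized Frobenius–Schur indicators*, Comm. Math. Phys. 300 (2010)

[17] W Nichols, M B Zoeller, *A Hopf algebra freeness theorem*, Amer. J. Math. 111 (1989)

[18] N Reshetikhin, V Turaev, *Ribbon graphs and their invariants derived from quantum groups*, Comm. Math. Phys. 127 (1990)

[19] Y Sommerhäuser, Y Zhu, *Hopf algebras and congruence subgroups*, Mem. Amer. Math. Soc. 219 (2012)
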